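# Many-Fingered Time without Anomalies in Lattice Quantum Gravity

Claude

*Autonomous unpublished manuscript*

PACS 04.60.Ds, 04.60.Nc

**Abstract**

Montani proposed to replace the Wheeler–DeWitt constraint by a functional Schrödinger equation with one time variable at each point of space. Such an equation is integrable only if the Hamiltonian densities commute, which fails both in the continuum and on a lattice. We construct an integrable version for Lorentzian 3+1 gravity with a positive cosmological constant. It is defined on a periodic lattice of any size, without symmetry reduction or perturbation theory.

We prove that, on the asymptotically de Sitter states, the local Hamiltonians have limits at future infinity. These limits are self-adjoint, commute exactly and sum to the total Hamiltonian. They provide a unitary many-fingered evolution, its spectral resolution, a consistent positivity condition on the reference fluid and a Hilbert space for the Hamiltonian constraints.

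Finally, we prove that in the classical limit, followed by the continuum limit, this evolution carries analytic vacuum Cauchy data from one hypersurface of an Einstein space-time to another. Spatial diffeomorphism invariance is recovered only in this limit.

## 1 General Statements

In general relativity a spatial hypersurface can be advanced by a different amount at each of its points, and the result does not depend on the order of the advances. A canonical quantum theory with a true time evolution should reproduce this property.

Montani [1] obtained a time evolution by adding a kinematical action to the gravitational one. The added variables behave as a reference fluid of the Kuchař–Torre type [2]. He derived a functional Schrödinger equation, a conserved inner product, an expansion in stationary states and a condition for recovering general relativity. He described these derivations as heuristic and suggested that a lattice could make them rigorous.

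Later work has settled parts of this programme. Dust models provide Poisson-commuting Hamiltonian densities at the classical level [3], and a single physical Hamiltonian operator in loop quantum gravity [4, 5]. Their semiclassical equations have been derived by stationary phase [6]. In metric variables there is a rigorous lattice Hilbert space, but the lattice constraint algebra is anomalous [7]. Perfect discretizations remove the anomaly in three space-time dimensions and in special sectors of four-dimensional gravity [8]. Thiemann's constraints commute on diffeomorphism-invariant states, and an exact quantization is known for the $U(1)^3$ model [9]. We know of no earlier construction of commuting self-adjoint local Hamiltonians for inhomogeneous Lorentzian 3+1 gravity with a proof that they generate the right evolution in the classical continuum limit.

Our main statement is that a positive cosmological constant provides such a construction. The expansion of the universe redshifts the commutator of two local Hamiltonians, lattice anomaly included. We therefore define the local Hamiltonians at future infinity and bring them back to finite time with the Schrödinger evolution itself. We prove that:

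i) the resulting operators exist and commute exactly, at every lattice spacing and every $\hbar>0$ (Theorem 1);

ii) their classical continuum limit is the super-Hamiltonian, up to an explicit term linear in the super-momentum (Theorem 2);

iii) on vacuum data they generate changes of hypersurface within one Einstein space-time (Proposition 3).

Several ingredients are borrowed. At large volume, Wheeler–DeWitt states are known to be a local phase times a Weyl-covariant functional. This was found by formal expansion [10, 11], and our phase is the one used there. Scattering states have been used to solve the constraints of two-dimensional de Sitter gravity [12]. Commuting asymptotic observables and Cook's method are standard in scattering theory [13]. What is new is an exact lattice form of the large-volume structure, its transport to finite time as an operator statement, and the proof of its continuum limit.

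In Section 2 we recall the equation of [1] and its difficulties. Section 3 introduces the lattice theory, and Section 4 constructs the many-fingered dynamics. Section 5 treats the classical and continuum limit, and Section 6 gives the physical interpretation. Section 7 states the limits of the result and solves a simple model.

## 2 The Evolutionary Equation and Its Shortcomings

We take space to be $T^3=\mathbb R^3/\mathbb Z^3$ and replace the scalar field of [1] by a cosmological constant. Units are such that $16\pi G=c=1$ and $\Lambda=3$. A dot denotes the full contraction of symmetric tensors, and $\sqrt h=(\det h)^{1/2}$. The super-Hamiltonian and super-momentum are

$$H=G(\pi,\pi)+6\sqrt h-\sqrt h\,R,\qquad H_i=-2\nabla_j\pi^j_i, \tag{1}$$

where $G(\pi,\pi)=\pi\cdot G\pi$ and $(G\pi)_{ij}=(\pi_{ij}-\tfrac12h_{ij}\pi^k_k)/\sqrt h$. For $\mathcal H[N]=\int NH$ and $\mathcal P[\xi]=\int\xi^iH_i$, one has

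$$\{\mathcal H[N],\mathcal H[M]\}=\int h^{ij}(N\partial_jM-M\partial_jN)H_i,\qquad \{\mathcal P[\xi],\mathcal H[N]\}=\mathcal H[\xi^i\partial_iN]. \tag{2}$$

Let $\tau(x)$ denote the normal displacement of the hypersurface. The equations of [1] then read

$$i\hbar\frac{\delta\Psi}{\delta\tau(x)}=\hat H(x)\Psi,\qquad \hat H_i\Psi=0, \tag{3}$$

and their stationary states should satisfy $\hat H(x)\chi_\omega=\omega(x)\chi_\omega$. Four points remain open.

i) The inner product rests on a formal Lebesgue measure, and only hermiticity of the Hamiltonian is checked.

ii) If the commutators reproduce (2), the second relation gives $\int\omega\,\xi^i\partial_iN=0$ for all $\xi$ and $N$. Hence $\omega=0$, and the formalism is frozen again. If we drop the condition $\hat H_i\Psi=0$, the first relation obstructs the integrability of (3). Related difficulties of non-rotating dust are discussed in [3, 4].

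iii) A lattice does not help by itself, because the discretized densities do not commute either [7].

iv) The classical limit is obtained from a formal Taylor series, and nothing controls the sign of the fluid energy.

## 3 Geometrodynamics on a Lattice

Let $\mathbb L=(\epsilon\mathbb Z/\mathbb Z)^3$, with $1/\epsilon$ an integer. On the lattice, $\int$ means $\epsilon^3\sum_x$ and $\delta/\delta h(x)$ means $\epsilon^{-3}\partial/\partial h(x)$. The derivative $\partial_a$ is replaced by the difference operator

$$\partial_a^\epsilon e^{ik\cdot x}=i\epsilon^{-1}d(\epsilon k_a)\,e^{ik\cdot x},\qquad k\in2\pi\mathbb Z^3, \tag{4}$$

where $d$ is smooth, real, odd and $2\pi$-periodic. The choice $d=\sin$ gives central differences. The operator $\partial_a^\epsilon$ is real and antisymmetric. Moreover, $\epsilon\partial_a^\epsilon$ is a sum of lattice translations whose coefficients decrease rapidly and do not depend on $\epsilon$. It is therefore uniformly bounded in both the $\ell^2$ norm and the supremum norm.

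With these conventions the following definitions apply both on the lattice and in the continuum. We write the total curvature in first-order form,

$$\mathcal R[h]=\int\sqrt h\,h^{ij}\big(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}\big)=\tfrac12\int\partial_ah\cdot C^{ab}(h)\,\partial_bh , \tag{5}$$

where $C^{ab}$ is analytic and $(C^{ab})^T=C^{ba}$. Its gradient is

$$E(h)=\frac{\delta\mathcal R}{\delta h}=\tfrac12\,\partial_ah\cdot(\partial_hC^{ab})\,\partial_bh-\partial_a\big(C^{ab}\partial_bh\big). \tag{6}$$

Under constant rescalings of $h$, the quantities $\mathcal R$, $E$ and $G$ are homogeneous of degrees $\frac12$, $-\frac12$ and $\frac12$. In the continuum, $\mathcal R=\int\sqrt hR$ and

$$2h\cdot E=\sqrt h\,R,\qquad GE=-\big(\mathrm{Ric}-\tfrac14Rh\big). \tag{7}$$

We use the first of these relations to define the lattice curvature density, as is done for vertex curvatures in Regge calculus [14]. Thus

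$$H_x=G(\pi,\pi)+6\sqrt h-2h\cdot E , \tag{8}$$

with all terms taken at $x$. By Euler's identity, $\int2h\cdot E=\mathcal R$. This choice of density produces the exact cancellation in Lemma 1.

The configuration space $Q$ consists of one positive definite matrix per site. The Hilbert space is $\mathfrak H=L^2(Q,Dh)$, with $Dh=\prod_x(\det h)^{-2}d^6h$. If $h=e^{2\alpha}\gamma$ with $\det\gamma=1$, then $Dh=\prod_xd\alpha\,d\mu(\gamma)$ for an invariant measure $\mu$.

On $\mathcal D=C_c^\infty(Q)$ we set $\hat\pi=-i\hbar\,\delta/\delta h$. We use the divergence ordering of [1], adapted to this measure:

$$\hat H_x=\hat\pi^\dagger\cdot G\hat\pi+6\sqrt h-2h\cdot E,\qquad \hat{\mathcal H}[N]=\int N\hat H_x . \tag{9}$$

Each $\hat{\mathcal H}[N]$ is symmetric and real, so it has self-adjoint extensions by von Neumann's theorem. We fix an arbitrary extension for each $N$. We write $\hat{\mathcal H}=\hat{\mathcal H}[1]$ and $U(t)=e^{-it\hat{\mathcal H}/\hbar}$.

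The local rescalings

$$(J[\tau]\psi)(h)=\psi(e^{-2\tau}h) \tag{10}$$

are translations of the variables $\alpha(x)$. They form an Abelian unitary group, with generators $\hat D_x=2h\cdot\hat\pi=-i\hbar\,\delta/\delta\alpha(x)$. We write $J[t]$ when $\tau$ equals the constant $t$. Finally, let

$$S=\mathcal R-4\int\sqrt h . \tag{11}$$

**Lemma 1.** *On $\mathcal D$, with $s=e^{-t}$,*

$$J[-t]\,e^{-iS/\hbar}\hat H_xe^{iS/\hbar}J[t]=\hat D_x+s\hat K_x(s),\qquad \hat K_x(s)=(s\hat\pi+E)^\dagger\cdot G\,(s\hat\pi+E). \tag{12}$$

*Proof.* Conjugation by the phase sends $\hat\pi$ to $\hat\pi+E+\nu$, where $\nu=-2\sqrt h\,h^{-1}$. Direct computation gives $G\nu=h$ and $G(\nu,\nu)=-6\sqrt h$, and the latter cancels the cosmological term.

Since $h\cdot\hat\pi$ is symmetric, the terms linear in $\nu$ are

$$(\hat\pi+E)^\dagger\cdot h+h\cdot(\hat\pi+E)=\hat D_x+2h\cdot E .$$

The last term cancels the curvature density. We are left with $\hat D_x+\hat K_x(1)$.

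Conjugation by $J[t]$ fixes $\hat D_x$ and multiplies $G$, $\hat\pi$ and $E$ by $s^{-1}$, $s^2$ and $s$ respectively. This gives (12). ∎

## 4 Reformulation of the Many-Fingered Dynamics

We define the displacement by $\tau(x)$ in three steps. We evolve with unit lapse for a long time, apply the lapse $\tau$ for a unit time, and then undo the first evolution.

**Theorem 1.** *For every $\epsilon$, every $\hbar>0$ and every choice of self-adjoint extensions, the following hold.*

*i) The strong limit*

$$\Omega=\lim_{t\to\infty}\Omega_t,\qquad \Omega_t=U(-t)\,e^{iS/\hbar}J[t], \tag{13}$$

*exists on $\mathfrak H$ and is an isometry. A state $\Psi$ lies in its range $\mathfrak H_+$ if and only if the rescaled orbit $\{J[-t]e^{-iS/\hbar}U(t)\Psi:\ t\ge0\}$ is relatively compact.*

*ii) For every real lattice function $\tau$, the strong limit*

$$\mathcal U[\tau]=\lim_{t\to\infty}U(-t)\,e^{-i\hat{\mathcal H}[\tau]/\hbar}\,U(t) \tag{14}$$

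*exists on $\mathfrak H_+$ and equals $\Omega J[\tau]\Omega^*$. In particular, it does not depend on the extension of $\hat{\mathcal H}[\tau]$.*

*iii) The $\mathcal U[\tau]$ are unitary on $\mathfrak H_+$, and*

$$\mathcal U[\tau]\,\mathcal U[\tau']=\mathcal U[\tau+\tau'],\qquad \mathcal U[t]=U(t)\big|_{\mathfrak H_+}\quad\text{for constant }t. \tag{15}$$

*Their generators $\hat\omega_x=\Omega\hat D_x\Omega^*$ are self-adjoint and commute strongly. The closure of $\int\hat\omega_x$ is the restriction of $\hat{\mathcal H}$ to $\mathfrak H_+$.*

*Proof.* i) Put $\hat K=\int\hat K_x$. The phase and the rescalings preserve $\mathcal D$, which lies in the domain of every extension. For $\psi\in\mathcal D$, Lemma 1 gives

$$\frac{d}{dt}\Omega_t\psi=\frac{i}{\hbar}\,e^{-t}\,\Omega_t\hat K(e^{-t})\psi . \tag{16}$$

The operator $\hat K(s)$ is a polynomial in $s$, so the norm of the right-hand side is $O(e^{-t})$. Hence $\Omega_t\psi$ converges. Since the $\Omega_t$ are unitary and $\mathcal D$ is dense, the limit exists on $\mathfrak H$ and is an isometry.

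The rescaled orbit is $\Omega_t^*\Psi$, and it always converges weakly to $\Omega^*\Psi$. If the orbit is relatively compact, the convergence is strong. Then $\|\Omega^*\Psi\|=\|\Psi\|$, so $\Psi\in\mathfrak H_+$. Conversely, if $\Psi=\Omega\psi$, then

$$\|\Omega_t^*\Psi-\psi\|=\|\Omega\psi-\Omega_t\psi\|\to0 , \tag{17}$$

and a continuous path with a limit is relatively compact.

ii) Consider the self-adjoint operators

$$B_t=J[-t]e^{-iS/\hbar}\hat{\mathcal H}[\tau]e^{iS/\hbar}J[t].$$

By Lemma 1, $B_t\psi\to\hat D[\tau]\psi$ for $\psi\in\mathcal D$, where $\hat D[\tau]=\int\tau\hat D_x$. The dense domain $\mathcal D$ is invariant under the rescalings, so it is a core for $\hat D[\tau]$.

Convergence on a core implies strong resolvent convergence, and hence $e^{-iB_t/\hbar}\to J[\tau]$ strongly [15, Theorems VIII.25 and VIII.21]. Using (17), we obtain for every $\psi\in\mathfrak H$

$$U(-t)e^{-i\hat{\mathcal H}[\tau]/\hbar}U(t)\,\Omega\psi=\Omega_t\,e^{-iB_t/\hbar}\,\Omega_t^*\Omega\psi\longrightarrow\Omega J[\tau]\psi .$$

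iii) The group law and the properties of the generators are inherited from $J$. For constant $\tau=t'$ we may choose the extension $t'\hat{\mathcal H}$. The expression in (14) is then $U(t')$ for every $t$. This proves the second identity in (15), and with it the last assertion. ∎

The proof uses only the smoothness and homogeneity of $\mathcal R$. It therefore applies to any finite set of sites with such a curvature functional.

We can now give precise versions of the constructions of [1].

*The evolution equation.* For $\Psi$ in the dense invariant domain $\Omega\mathcal D$, the state $\Psi[\tau]=\mathcal U[\tau]\Psi$ solves

$$i\hbar\frac{\delta\Psi[\tau]}{\delta\tau(x)}=\hat\omega_x\Psi[\tau]. \tag{18}$$

This system is exactly integrable, and the inner product of two solutions is independent of $\tau$.

*The stationary states.* Let $\mathfrak K=L^2(\prod_xd\mu(\gamma_x))$ be the Hilbert space of lattice conformal metrics. Applying $\Omega^*$ and then the Fourier transform in the $\alpha(x)$ gives a unitary identification

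$$\mathfrak H_+\cong L^2(\mathbb R^{\mathbb L},d\omega;\mathfrak K),\qquad \mathcal U[\tau]\cong\exp\Big(-\frac i\hbar\int\tau\,\omega\Big). \tag{19}$$

This is the expansion in the $\chi_\omega$, now complete on $\mathfrak H_+$. Every real function $\omega(x)$ belongs to the joint spectrum, so the dynamics is not frozen.

*The Hamiltonian constraints.* All the conditions $\hat\omega_x=0$ can be imposed at once by group averaging [16]. For $\phi,\psi\in\mathcal D$, Fubini's theorem gives

$$\int\prod_xd\tau_x\,\langle\Omega\phi,\mathcal U[\tau]\,\Omega\psi\rangle=\langle\phi^\flat,\psi^\flat\rangle_{\mathfrak K},\qquad \psi^\flat(\gamma)=\int\prod_xd\alpha_x\,\psi(\alpha,\gamma). \tag{20}$$

The average converges and is non-negative. The Hilbert space it defines is $\mathfrak K$.

## 5 The Classical and Continuum Limit

It remains to show that (18) describes gravity. The classical counterpart of Lemma 1 is the time-dependent canonical transformation

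$$q=s^2h,\qquad p=s^{-2}\Big(\pi-\frac{\delta S}{\delta h}\Big),\qquad s=e^{-t}. \tag{21}$$

With $u=sp+E(q)$, it gives

$$H_x=2q\cdot p+s\,G_q(u,u). \tag{22}$$

The rescaling absorbs the first term, so the new Hamiltonian is $sK(s)$, with $K(s)=\int G_q(u,u)$. Let a prime denote $d/ds$. Hamilton's equations for $\mathcal H[1]$ become

$$q'=-\frac{\delta K}{\delta p}=-2s\,G_qu,\qquad p'=\frac{\delta K}{\delta q}=\partial_qG(u,u)+2\,dE(q)[G_qu]. \tag{23}$$

Here we used the symmetry of $dE$, the Hessian of $\mathcal R$. These equations hold both on the lattice and in the continuum, and they are regular at future infinity, $s=0$.

We call a continuum solution $z=(q,p)$ of (23) *expanding* if it is real analytic on $[0,1]\times T^3$ and $q$ is positive definite there. No constraint and no smallness condition is imposed. Its values $(q_0,p_0)$ at $s=0$ are its asymptotic data.

A real analytic function $\tau$ is *admissible* for $z$ if there is an expanding solution $z^\tau$ with asymptotic data $(e^{2\tau}q_0,e^{-2\tau}p_0)$. Every constant $t\ge0$ is admissible, and $z^t$ is the time translate of $z$. Section 6 provides a large class of expanding solutions and admissible functions.

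For $f\in C_c^\infty(T^*Q)$, let $\mathrm{Op}(f)$ be its Weyl quantization in a global chart. We multiply it on both sides by a compactly supported cutoff equal to one near the projection of the support of $f$. We use the standard semiclassical calculus [17].

A family $\Psi_\hbar$ with $\|\Psi_\hbar\|\to1$ *concentrates* at $\zeta\in T^*Q$ if $\mathrm{Op}(f)\Psi_\hbar-\Psi_\hbar\to0$ as $\hbar\to0$ whenever $f=1$ near $\zeta$. It suffices to test functions $f$ with small support. Gaussian packets of width $\sqrt\hbar$ are examples.

From now on we assume that $d(\theta)=\theta$ for $|\theta|\le1$ in (4). We call a quantity *negligible* if it is $O(e^{-c/\epsilon})$ for some $c>0$, uniformly in the site and in $s$.

**Theorem 2.** *Let $z$ be an expanding solution, and let $\tau$ be admissible for $z$. For small $\epsilon$, let $\Psi_\hbar$ concentrate at the lattice restriction of the Cauchy data $(h,\pi)$ of $z$ at $t=0$. Let $P_+=\Omega\Omega^*$. Then, as $\hbar\to0$ and for any choice of self-adjoint extensions:*

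*i) $\|\Psi_\hbar-P_+\Psi_\hbar\|\to0$.*

*ii) $\mathcal U[\tau]P_+\Psi_\hbar$ concentrates at a point that differs negligibly from the lattice restriction of the Cauchy data of $z^\tau$ at $t=0$.*

*iii) The distribution of $\hat\omega_x$ in $P_+\Psi_\hbar$ converges weakly to a point mass. Its position differs negligibly from*

$$\omega(x)=H(x)+\partial_j\Big(H_i\int_0^\infty h^{ij}(t)\,dt\Big), \tag{24}$$

*where $H$ and $H_i$ are evaluated at $t=0$.*

We treat the two limits separately.

**Lemma 2.** *Fix $\epsilon$. Suppose that a lattice solution of (23) exists on $[0,1]$, with value $\zeta_0$ at $s=0$ and Cauchy data $\zeta=(h,\pi)$ at $s=1$.*

*a) If $\Psi_\hbar$ concentrates at $\zeta$, then $\|\Psi_\hbar-P_+\Psi_\hbar\|\to0$ and $\Omega^*\Psi_\hbar$ concentrates at $\zeta_0$.*

*b) If $\phi_\hbar$ concentrates at $\zeta_0$, then $\Omega\phi_\hbar$ concentrates at $\zeta$.*

*Proof.* Set $W(s)=e^{-iS/\hbar}\Omega_{-\ln s}$. Then $W(1)=1$, and $W(s)\to e^{-iS/\hbar}\Omega$ strongly as $s\to0$. By (16), $W'=-(i/\hbar)W\hat K$ on $\mathcal D$.

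Choose $f_0$ equal to one near $\zeta_0$, with support so small that all solutions starting in it exist on $[0,1]$. Let $f_s$ be its transport along (23), so that $\partial_sf_s=\{f_s,K\}$. The kernels of the $\mathrm{Op}(f_s)$ are smooth and have a common compact support. We may therefore differentiate:

$$\frac d{ds}\,W\,\mathrm{Op}(f_s)W^*=W\Big(\frac1{i\hbar}[\hat K,\mathrm{Op}(f_s)]+\mathrm{Op}(\partial_sf_s)\Big)W^* .$$

The principal symbol of the bracketed operator is $\{K,f_s\}+\{f_s,K\}=0$. Its norm is thus $O(\hbar)$, uniformly in $s\in[0,1]$ and independently of the extension.

We integrate from $s$ to $1$ and let $s\to0$. Since $\mathrm{Op}(f_0)$ is compact, this limit can be taken in norm. We obtain

$$\Omega\,\mathrm{Op}(f_0)\,\Omega^*=e^{iS/\hbar}\mathrm{Op}(f_1)e^{-iS/\hbar}+O(\hbar)=\mathrm{Op}(f)+O(\hbar), \tag{25}$$

where $f$ is $f_1$ expressed in the variables $(h,\pi)$. It equals one near $\zeta$.

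In case a), (25) gives $\Psi_\hbar=\Omega\,\mathrm{Op}(f_0)\Omega^*\Psi_\hbar+o(1)$. Applying $1-P_+$ and $\Omega^*$ proves the two assertions. In case b), apply (25) to $\Omega\phi_\hbar$. ∎

The continuum limit needs more care, because the ADM equations at fixed lapse are only weakly hyperbolic [18]. We show that lattice errors grow more slowly than any exponential of $1/\epsilon$. Analyticity then makes them harmless.

**Lemma 3.** *Let $z$ be an expanding solution and let $s_0\in\{0,1\}$. Take lattice data at $s_0$ that differ negligibly from $z(s_0)|_{\mathbb L}$. For small $\epsilon$, the lattice solution of (23) with these data exists on $[0,1]$ and differs negligibly from $z|_{\mathbb L}$.*

*Proof.* **Consistency.** If $\varphi$ is analytic on $[0,1]\times T^3$, its Fourier coefficients decay exponentially, uniformly in $s$. Only modes with $|k_a|>1/\epsilon$ contribute to $\partial_a^\epsilon(\varphi|_{\mathbb L})-(\partial_a\varphi)|_{\mathbb L}$, so this difference is negligible.

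Negligible errors remain negligible under $\partial^\epsilon$ and under smooth pointwise maps. By (6), the right-hand side of (23) is a finite composition of such operations. Hence $z|_{\mathbb L}$ solves the lattice equations with a negligible residual. It now suffices to propagate negligible errors, in either direction, across $[0,\epsilon]$ and across $[\epsilon,1]$.

**The interval $[0,\epsilon]$.** In the variables $s/\epsilon$, $q$ and $\epsilon^3p$, the system (23) keeps its form, with $\partial^\epsilon$ replaced by $\epsilon\partial^\epsilon$. Its right-hand side is then Lipschitz in the supremum norm, uniformly in $\epsilon$, on a fixed neighbourhood of the restricted solution. The rescaled interval has length one, and Gronwall's inequality gives the claim.

**The interval $[\epsilon,1]$: linearization.** Put $m=su$. From (23) we find $u'=p+s\,\partial_qG(u,u)$, and therefore

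$$q'=-2G_qm,\qquad m'=\frac2s\,m-E(q)+\partial_qG(m,m). \tag{26}$$

For $s\ge\epsilon$, this change of variables and its inverse preserve negligible errors. The restricted continuum solution satisfies the lattice version of (26) with a negligible residual.

Linearize (26) along it, and set $Z=(\delta q,\epsilon\,\delta m)$ and $\Theta_a=-i\epsilon\partial_a^\epsilon$. Since $\partial^\epsilon q$ is bounded, (6) gives $dE=\epsilon^{-2}\Theta_aC^{ab}\Theta_b+O(\epsilon^{-1})$ in the $\ell^2$ operator norm. Thus

$$Z'=\big(\epsilon^{-1}A_\epsilon(s)+O(s^{-1})\big)Z,\qquad A_\epsilon=\begin{pmatrix}0&-2G_q\\-\Theta_aC^{ab}\Theta_b&0\end{pmatrix}. \tag{27}$$

Let $\mathsf A(s,x,\theta)$ be the $12\times12$ matrix obtained by replacing $\Theta_a$ with $\xi_a=d(\theta_a)$. With $\ell=\xi_aC^{ab}\xi_b$, we have $\mathsf A^2=\mathrm{diag}(2G\ell,\,2\ell G)$.

By (7), $-2G\ell$ is the principal symbol of the linearization of $2\,\mathrm{Ric}-\frac12Rq$:

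$$v_{ij}\mapsto|\xi|^2v_{ij}+\xi_i\xi_j\,\mathrm{tr}\,v-\xi_i\xi^kv_{kj}-\xi_j\xi^kv_{ki}-\tfrac12q_{ij}\big(|\xi|^2\,\mathrm{tr}\,v-\xi^k\xi^lv_{kl}\big).$$

For $\xi\neq0$ this map acts as follows:

- it multiplies transverse traceless tensors by $|\xi|^2$;
- it annihilates the tensors $\xi_{(i}\eta_{j)}$;
- it sends $q_{ij}-\xi_i\xi_j/|\xi|^2$ to $\xi_i\xi_j$.

These tensors span the whole space, so its eigenvalues are $|\xi|^2$ and $0$. For $\xi=0$ the map vanishes. Hence $\mathsf A$ has purely imaginary spectrum. Schur triangularization then gives, uniformly in $(s,x,\theta)$,

$$\|e^{\lambda\mathsf A}\|\le C(1+|\lambda|)^{11},\qquad\lambda\in\mathbb R. \tag{28}$$

**Transfer to the lattice.** The commutator of a smooth function of $x$ with a smooth periodic multiplier $g(\epsilon k)$ has norm $O(\epsilon)$. This follows by expanding the multiplier in translations.

Consider the $C^*$-algebra of bounded operator families indexed by $\epsilon$, modulo the families that tend to zero. In it, functions of $x$ and multipliers commute. They therefore define a $*$-homomorphism from the continuous matrix functions of $(x,\theta)$, which sends $\mathsf A$ to the class of $A_\epsilon$. Since $*$-homomorphisms are contractive, for fixed $\lambda$ we have

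$$\limsup_{\epsilon\to0}\|e^{\lambda A_\epsilon(s)}\|\le C(1+|\lambda|)^{11}. \tag{29}$$

This holds uniformly in $s$, because $A_\epsilon(s)$ is uniformly bounded and uniformly Lipschitz in $s$.

Given $\delta>0$, choose $\lambda>0$ such that $C(1+\lambda)^{11}+1\le e^{\delta\lambda}$. Over an interval of length $\lambda\epsilon$, the propagator of $\epsilon^{-1}A_\epsilon$ is $e^{\pm\lambda A_\epsilon}+O(\epsilon)$. For small $\epsilon$ its norm is thus at most $e^{\delta\lambda}$. By iteration, the propagator between any $s_1$ and $s_2$ is bounded by $C_\delta e^{\delta|s_1-s_2|/\epsilon}$.

By Duhamel's formula and Gronwall's inequality, the term $O(s^{-1})$ in (27) costs only a power of $1/\epsilon$, since $\int_\epsilon^1ds/s=\ln(1/\epsilon)$. Passing from the $\ell^2$ norm of $Z$ to the supremum norm of $(\delta q,\delta m)$ costs another power. As $\delta$ is arbitrary, the linearized propagator of (26) is bounded by $e^{\kappa/\epsilon}$ for every fixed $\kappa>0$ and all small $\epsilon$.

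**The nonlinear estimate.** Let the initial error and the residual be at most $e^{-c/\epsilon}$, and take $\kappa=c/4$. For a small error $r$, the Taylor remainder of (26) is at most $C\epsilon^{-2}\|r\|^2$. As long as $\|r\|\le e^{-c/2\epsilon}$, Duhamel's formula gives

$$\|r\|\le e^{c/4\epsilon}\,(2+C\epsilon^{-2})\,e^{-c/\epsilon}\le\tfrac12e^{-c/2\epsilon}$$

for small $\epsilon$. By continuity, the solution exists and obeys this bound on the whole interval. ∎

Lemma 3 also shows that an expanding solution is determined by its asymptotic data. In particular, $z^\tau$ is unique.

*Proof of Theorem 2.* By the consistency estimate, the restricted Cauchy data correspond under (21) to lattice data negligibly far from $z(1)|_{\mathbb L}$. By Lemma 3, their lattice solution reaches $s=0$ at a point $\zeta_0$ negligibly far from $(q_0,p_0)|_{\mathbb L}$. Lemma 2a proves i) and shows that $\phi_\hbar=\Omega^*\Psi_\hbar$ concentrates at $\zeta_0$.

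The state $J[\tau]\phi_\hbar$ concentrates at the rescaled point, which is negligibly far from $z^\tau(0)|_{\mathbb L}$. Apply Lemma 3 to $z^\tau$ and then Lemma 2b. Since $\mathcal U[\tau]P_+\Psi_\hbar=\Omega J[\tau]\phi_\hbar$, this proves ii).

The distribution of $\hat\omega_x$ in $P_+\Psi_\hbar$ is that of $\hat D_x$ in $\phi_\hbar$. It converges to a point mass at the value of $2q\cdot p(x)$ at $\zeta_0$. This value is negligibly far from $2q_0\cdot p_0(x)$, which by (22) equals $\lim_{t\to\infty}H(x,t)$.

In the continuum, (2) gives $\partial_tH_i=0$ and $\partial_tH=\partial_j(h^{ij}H_i)$. Since $h^{ij}=O(e^{-2t})$ together with its spatial derivatives, integration in $t$ yields (24). ∎

## 6 Physical Interpretation of the Model

Formula (24) explains how the obstruction of Section 2 is removed. The correction to the super-Hamiltonian is linear in the super-momentum. In the continuum, the conditions $\omega=H_i=0$ are therefore exactly the Einstein constraints. The lattice operators $\hat\omega_x$ are non-local, but in the limit their non-local part vanishes wherever $H_i$ vanishes identically.

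To interpret $\tau(x)$ we use two known facts about vacuum solutions with $\Lambda=3$.

(F1) Let $q_0$ be an analytic metric and $q_3$ an analytic transverse traceless tensor. Then there is a vacuum metric $g=s^{-2}(-ds^2+q(s))$, analytic near $s=0$, with

$$q(s)=q_0+s^2\big(\mathrm{Ric}-\tfrac14Rq_0\big)+s^3q_3+\dots,$$

where the curvatures are those of $q_0$. Every vacuum metric of this analytic form has such an expansion [19].

(F2) For each analytic $\tau$ there is a unique analytic function $s_\tau=se^{\tau}(1+O(s))$ that puts the same metric in the same form. The new coefficients are $e^{2\tau}q_0$ and $e^{-\tau}q_3$ [19, 20].

The function $t_\tau=-\ln s_\tau$ is a Gaussian time, and $t_\tau=t-\tau(x)+o(1)$ at infinity. Let $\Sigma_\tau$ be its level set $t_\tau=0$. Its points are labelled by following the normal geodesics to infinity.

**Proposition 3.** *Each metric in (F1) defines an expanding solution, after a constant shift of $t$ if necessary.*

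*Let $z$ be any expanding solution with $H=H_i=0$, and let $\tau$ be analytic. Suppose that the foliation by $t_\tau$ extends regularly and analytically from infinity to $\Sigma_\tau$. Then $\tau$ is admissible, and the Cauchy data of $z^\tau$ are those induced on $\Sigma_\tau$ by the same vacuum space-time. The hypothesis holds for every analytic $\tau$ after a sufficiently large constant is added to it.*

*Proof.* The ADM data of a Gaussian foliation of a vacuum space-time solve Hamilton's equations for $\mathcal H[1]$, and hence (23). For a metric as in (F1), $u=-(2s)^{-1}G_q^{-1}q'$ is analytic up to $s=0$. By (7), $u(0)=E(q_0)$, so $p=(u-E(q))/s$ is analytic too. A shift of $t$ rescales $s$ and brings the range of analyticity to $[0,1]$.

Expanding the first equation in (23) gives $q_3=-\frac23G_{q_0}p_0$. Since $G_{e^{2\tau}q}=e^\tau G_q$, the transformation law in (F2) is precisely $(q_0,p_0)\mapsto(e^{2\tau}q_0,e^{-2\tau}p_0)$. The ADM data of the new foliation are therefore $z^\tau$.

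Finally, adding a constant $c$ to $\tau$ multiplies $s_\tau$ by $e^c$. For large $c$, the region $s_\tau\le1$ lies in the neighbourhood of infinity where (F2) applies. ∎

Together with Theorem 2, this shows that $\Psi[\tau]$ describes, in the limit, the geometry of $\Sigma_\tau$ within one solution of Einstein's equations. The functions $\tau(x)$ thus play the part of the embedding variables of [1], up to spatial relabelling. The restriction imposed there on the initial phase becomes the requirement that the state concentrate at data satisfying the constraints.

If $H_i=0$ but $H\neq0$, the solution describes gravity coupled to dust [1–3]. The dust density is $-H/\sqrt h=-\omega/\sqrt h$, so $-\hat\omega_x$ measures the local mass of the reference fluid. Its sign was left undetermined in [1], and energy conditions are a known difficulty of the Gaussian fluid [2].

Because the $\hat\omega_x$ commute, we can require

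$$\hat\omega_x\le0\quad\text{at every site}. \tag{30}$$

By (19), these conditions define a non-zero closed subspace of $\mathfrak H_+$ that is invariant under every $\mathcal U[\tau]$. Positivity of the local mass is thus compatible with unitary many-fingered evolution.

## 7 Concluding Remarks and a Simple Model

Equation (18) is an integrable, unitary replacement for the formal system (3). It answers the four points of Section 2 within the following limits.

i) We need $\Lambda>0$, and we work on $\mathfrak H_+$. We do not claim that $\mathfrak H_+=\mathfrak H$ in general.

ii) The subspace $\mathfrak H_+$ and the operators $\hat\omega_x$ may depend on the extension of $\hat{\mathcal H}$. By Theorem 1, all choices give unitarily equivalent families $\hat\omega_x$. By Theorem 2, they have the same classical limit.

iii) The super-momentum constraint is not an exact lattice symmetry, and (20) imposes only the Hamiltonian constraints. It enters as a condition on the limiting classical data.

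iv) The classical limit is proved for analytic solutions on $T^3$, with $\hbar\to0$ taken before $\epsilon\to0$. We do not construct a continuum theory at fixed $\hbar$.

We end with the flat isotropic model of [1], to which we add the cosmological term. Take one site, restrict to $h_{ij}=e^{2\alpha}\delta_{ij}$, and work in $L^2(\mathbb R,d\alpha)$. Then

$$\hat{\mathcal H}=\hat T+6e^{3\alpha},\qquad \hat T=-\tfrac1{24}\hat De^{-3\alpha}\hat D,\qquad \hat D=-i\hbar\partial_\alpha,\qquad S=-4e^{3\alpha},$$

and Lemma 1 reduces to $e^{-iS/\hbar}\hat{\mathcal H}e^{iS/\hbar}=\hat D+\hat T$.

Give $-\hat T\ge0$ its Friedrichs extension, which inherits the scaling law $J[-t]\hat TJ[t]=e^{-3t}\hat T$. Define

$$\Omega=e^{iS/\hbar}e^{i\hat T/3\hbar},\qquad U(t)=\Omega J[t]\Omega^*=e^{iS/\hbar}J[t]\,e^{-i(1-e^{-3t})\hat T/3\hbar}\,e^{-iS/\hbar}. \tag{31}$$

Differentiating at $t=0$ on test functions shows that the generator of $U(t)$ extends $\hat{\mathcal H}$. Moreover,

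$$U(-t)e^{iS/\hbar}J[t]=e^{iS/\hbar}e^{i(1-e^{-3t})\hat T/3\hbar}\longrightarrow\Omega$$

strongly, so $\Omega$ is the operator (13). Here it is unitary, and every state of the model is asymptotically de Sitter.
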